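# Spectrum of the reflection operators in the ADE integrable structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reflection operators of an affine Toda integrable structure are products of Liouville reflection $S$-matrices. For every simply laced Lie algebra, including $E_6$, $E_7$ and $E_8$, we construct joint eigenvectors of these operators from solutions of affine Gaudin Bethe equations. We prove that the eigenvalues are monomials in the Bethe roots. In type $A_r$ they equal the connection coefficients of an ODE of order $r+1$ with apparent singularities. This covers the quantum Boussinesq structure, and for quantum KdV it gives a product in place of a determinant. The ODE/IQFT correspondence is not assumed. Completeness of the eigenvectors is proved only at the first level in type $A$.

## 1 Introduction

An integrable structure in two-dimensional CFT is a commuting family of operators acting on representations of a conformal algebra. Besides the local integrals of motion (IM), the family contains reflection operators, which are fixed by conformal symmetry alone.

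The basic example is quantum KdV. Let $\mathcal F_P$ be the Fock space of the Heisenberg algebra $[a_n,a_m]=\frac n2\delta_{n+m,0}$ with $a_0=P$. It carries two Virasoro actions with $c=1+6Q^2$ and highest weight $\Delta=P^2+Q^2/4$:
$$
L_n^{\pm}=\sum_{m\ne0,n}a_ma_{n-m}+(2P\pm \mathrm iQn)\,a_n\qquad(n\neq0).\tag{1.1}
$$
If the Verma module of weight $\Delta$ is irreducible, there is a unique operator on $\mathcal F_P$ such that
$$
\mathbb S\,L_n^-=L_n^+\,\mathbb S,\qquad \mathbb S|P\rangle=|P\rangle .\tag{1.2}
$$
Its inverse is the Liouville reflection $S$-matrix [2] followed by the conjugation $a_n\mapsto-a_n$. Thus $\mathbb S$ is the operator $\check{\mathbb R}^{(\rm KdV)}$ of ref. [1].

Kotousov and Lukyanov [1] expressed the eigenvalues of $\mathbb S$ at level $N$ through a $2N\times2N$ determinant, evaluated on solutions of the algebraic system of ref. [3]. They gave similar formulae for the Fateev, AKNS and paperclip structures. Their derivation takes from the ODE/IQFT correspondence [3, 4] that the eigenvalues are connection coefficients of a second order ODE. These coefficients are then computed using the results of Eremenko and Tarasov [5]. The structures governed by equations of higher order, such as Boussinesq and the other affine Toda structures, were left open.

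Litvinov and Vilkoviskiy later diagonalized the reflection operators of types $A$ [6] and $BCD$ [7] by the Bethe ansatz for the affine Yangian of $\mathfrak{gl}(1)$. That method is tied to the classical series (see the remarks on exceptional types in [8]), and it does not involve connection coefficients.

Here we treat all simply laced algebras by one argument. For quantum KdV the outcome is the following. Put $K(K+1)=-Q^{-2}$ and $p=2P/(\mathrm iQ)$, and consider the system
$$
\begin{aligned}
\frac{p-1}{s_a}-\sum_{b\ne a}\frac2{s_a-s_b}+\sum_b\frac2{s_a-x_b}&=0,\\
\frac{K-p-1}{x_a}+\frac1{x_a-1}-\sum_{b\ne a}\frac2{x_a-x_b}+\sum_b\frac2{x_a-s_b}&=0
\end{aligned}\qquad(a=1,\dots,N).\tag{1.3}
$$
Each solution gives an eigenvector of $\mathbb S$ at level $N$, with eigenvalue
$$
\check R^{(\rm KdV)}=\prod_{a=1}^N\frac{s_a}{x_a}\,.\tag{1.4}
$$

Several ingredients come from earlier work.

- The system (1.3) was proposed by Feigin, Jimbo and Mukhin [9] as a conjectural description of the non-local IM; see also [10, 11].
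- Monomials in Bethe roots arise in the dynamical difference equations of Tarasov, Markov and Varchenko [12] for finite-dimensional Lie algebras.
- Our Bethe vectors are variants of the Schechtman–Varchenko weight function [13], in the spirit of the projection method [14].
- The idea of letting a Bethe vector depend on a slope, and of crossing walls, is used for quiver varieties in [15].
- Wakimoto modules are used in [16] to realize $W$-algebras as cosets.

The new step is to show that the wall-crossing operator for affine Gaudin Bethe vectors is exactly the Liouville reflection operator.

The plan is as follows. The result is stated in sec. 2. The Bethe vectors are constructed in sec. 3. In sec. 4 the operator (1.2) is obtained from an $\widehat{\mathfrak{sl}}(2)$ coset, and sec. 5 completes the proof. Connection coefficients are discussed in sec. 6. The first level in type $A$ is solved in the appendix.

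## 2 Reflection operators in the ADE integrable structures

Let $\mathfrak g$ be a simply laced simple Lie algebra of rank $r$, with Cartan subalgebra $\mathfrak h\cong\mathfrak h^*$ and roots normalized by $(\alpha,\alpha)=2$. From now on $\mathcal F_P$ is the Fock space of the modes $a_n(y)$, linear in $y\in\mathfrak h$, with
$$
[a_n(y),a_m(y')]=\tfrac n4\,(y,y')\,\delta_{n+m,0}.
$$
For a root $\alpha$, let $P_\alpha$ be the eigenvalue of $a_0(\alpha)$. Let $\mathbb S_\alpha$ be the operator (1.2) built from the modes $a_n(\alpha)$, acting trivially on the orthogonal modes. Changing the sign of $\alpha$ exchanges $L^+_n$ and $L^-_n$, so $\mathbb S_{-\alpha}=\mathbb S_\alpha^{-1}$.

The walls $(y,\alpha)\in\mathbb Z$ cut $\mathfrak h_{\mathbb R}$ into alcoves. Let $\omega$ belong to the weight lattice. Join a point $y$ of the fundamental alcove to $y+\omega$ by a path that crosses finitely many walls, one at a time. Let $\gamma_1,\dots,\gamma_\ell$ be the roots normal to these walls, each oriented in the direction of crossing. The reflection operator is
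$$
\mathbb R_\omega=\mathbb S_{\gamma_1}\mathbb S_{\gamma_2}\cdots\mathbb S_{\gamma_\ell}.\tag{2.1}
$$
For $\mathfrak{sl}_2$ one has $\mathbb R_{\omega_1}=\check{\mathbb R}^{(\rm KdV)}$. For $\mathfrak{sl}_3$, the Boussinesq case, $\mathbb R_{\omega_i}=\mathbb S_{\alpha_1+\alpha_2}\mathbb S_{\alpha_i}$.

By the Yang–Baxter equation [17], the product (2.1) does not depend on the path and the operators $\mathbb R_\omega$ commute. Their commutativity with the local IM is explained in [6, 7]. We use none of these facts: the proof works for each path separately.

Let $Q\ne0$, and define $K$ and $p_\alpha$ by
$$
K(K+1)=-Q^{-2},\qquad 2P_\alpha=\mathrm iQ\,p_\alpha .\tag{2.2}
$$
We assume throughout that
$$
p_\alpha\notin\mathbb Z+K\mathbb Z\quad\text{for every root }\alpha.\tag{2.3}
$$
The zeros of the Kac determinant lie at $p_\alpha=\pm(m(K+1)-nK)$ with $m,n\geq1$. Hence all the $\mathbb S_\alpha$ are well defined.

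Let $\hat{\mathfrak g}$ be the untwisted affine algebra. Denote its simple roots by $\alpha_0,\dots,\alpha_r$, its null root by $\delta=\sum_i m_i\alpha_i$, its Weyl vector by $\rho$ and its basic weight by $\Lambda_0$. Choose an affine weight $\lambda$ with
$$
(\lambda+\rho,\alpha)=p_\alpha,\qquad(\lambda+\rho,\delta)=K .
$$
At level $N$ we take Bethe roots $t_a$, $a\in I$, of which $Nm_i$ have colour $i$. Write $\beta_a=\alpha_i$ if $t_a$ has colour $i$, so that $\sum_a\beta_a=N\delta$. The Bethe equations are
$$
\frac{(\lambda,\beta_a)}{t_a}+\frac{(\Lambda_0,\beta_a)}{t_a-1}-\sum_{b\ne a}\frac{(\beta_a,\beta_b)}{t_a-t_b}=0\qquad(a\in I).\tag{2.4}
$$
By a solution we mean one whose roots are pairwise distinct and different from $0$ and $1$.

**Theorem.** *Assume (2.3). Every solution $\boldsymbol t$ of (2.4) gives a non-zero vector $|\boldsymbol t\rangle$ at level $N$ of $\mathcal F_P$, defined by (3.2) and (5.1) below, such that for all $\omega$ in the weight lattice*
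$$
\mathbb R_\omega\,|\boldsymbol t\rangle=\prod_{a\in I}t_a^{(\omega,\beta_a)}\;|\boldsymbol t\rangle .\tag{2.5}
$$

For a fundamental weight $\omega_i$, the eigenvalue is the product of the roots of colour $i$ divided by the $m_i$-th power of the product of the roots of colour $0$. For $r=1$ this gives (1.3) and (1.4).

## 3 Bethe vectors

### 3.1 Construction

Let $\mathfrak n$ be the negative nilpotent subalgebra of $\hat{\mathfrak g}$, and $f_a$ the Chevalley generator of weight $-\beta_a$. Let $V$ be the basic module, with highest weight vector $v$.

Introduce the commutative ring $A=\mathbb C[\varepsilon_a:a\in I]/(\varepsilon_a^2)$ with maximal ideal $\mathfrak m$. For $S\subset I$ put $\varepsilon_S=\prod_{a\in S}\varepsilon_a$ and $\beta_S=\sum_{a\in S}\beta_a$. For $\varphi=\sum_S\varepsilon_S\varphi_S$ write $[\varphi]=\varphi_I$. Since $\mathfrak m$ is nilpotent, $\exp(\mathfrak n\otimes\mathfrak m)$ is a group and all exponentials are finite sums.

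Let $\xi$ be a real linear functional on the affine root lattice. Conjugation by $z^\xi$ multiplies an element of weight $\nu$ by $z^{\xi(\nu)}$, and we write $\tilde X(z)=z^\xi X(z)z^{-\xi}$. Limits in $z$ are taken along the positive axis.

*There is a unique rational function $g=g^\xi(z)$ with values in $\exp(\mathfrak n\otimes\mathfrak m)$ that has the following two properties.*

*(i) Its only poles in $\mathbb C^*$ are the $t_a$, and*
$$
g(z)=g_a(z)\exp\frac{\varepsilon_af_a}{z-t_a}\qquad\text{with $g_a$ regular at $t_a$}.\tag{3.1}
$$

*(ii) $\tilde g(z)$ has a finite limit $G$ as $z\to0$, and tends to $1$ as $z\to\infty$.*

For the component of $\log g$ of weight $-\beta$, condition (ii) means that it is $O(z^m)$ at $0$ and $O(z^{m-1})$ at $\infty$, where $m=\lceil\xi(\beta)\rceil$. We shall repeatedly use the following elementary fact.

$(*)$ A rational function with this behaviour is determined by its principal parts in $\mathbb C^*$, and these can be prescribed freely.

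If $g$ and $g'$ are two solutions, then $\log(g'g^{-1})$ has no poles in $\mathbb C^*$ and vanishes by $(*)$.

For existence, start from $g=1$. Suppose that (ii) holds and that (i) holds modulo $\mathfrak m^k$. Modulo $\mathfrak m^{k+1}$, the principal part of $\log g_a$ lies in the central subalgebra $\mathfrak n\otimes\mathfrak m^k$. By $(*)$, one correction to $\log g$ cancels it at all the points $t_a$. This induction also shows that the coefficient of $\varepsilon_S$ in $\log g$ has weight $-\beta_S$.

Define
$$
u^\xi=[\,g^\xi(1)\,v\,]\in V .\tag{3.2}
$$
This vector has weight $\Lambda_0-N\delta$. It depends on $\xi$ only through the integers $\lceil\xi(\beta)\rceil$, where $\beta$ runs over the finitely many roots of the form $\beta_S$. We need to know how it changes under two kinds of change of $\xi$.

*Translations.* Regard a weight $\omega$ of $\mathfrak g$ as the functional $(\omega,\cdot)$. The function $z^{-\omega}g^\xi z^{\omega}$ satisfies (ii) for $\xi+\omega$. It satisfies (i) with $\varepsilon_a$ replaced by $t_a^{(\omega,\beta_a)}\varepsilon_a$. By uniqueness,
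$$
u^{\xi+\omega}=\prod_{a}t_a^{-(\omega,\beta_a)}\;u^\xi .\tag{3.3}
$$

*Small changes.* Call a positive root $\beta$ integral if $\xi(\beta)\in\mathbb Z$. Let $\mathfrak l$ be the sum of the root spaces $\hat{\mathfrak g}_{-\beta}$ over the integral roots. Then $G\in\exp(\mathfrak l\otimes\mathfrak m)$.

For $\xi'$ close to $\xi$, split $\mathfrak l=\mathfrak l_1\oplus\mathfrak l_2$ into subalgebras, where $\mathfrak l_1$ collects the roots with $\xi'(\beta)>\xi(\beta)$. Factorize $G=G_1G_2$ accordingly. Then
$$
g^{\xi'}=z^{-\xi}G_1^{-1}z^{\xi}\,g^\xi,\qquad u^{\xi'}=[\,G_1^{-1}g^\xi(1)\,v\,].\tag{3.4}
$$
Indeed, the prefactor is a Laurent polynomial, so (i) holds. For some $\vartheta>0$, the function $G_1^{-1}\tilde g$ equals $G_2+O(z^\vartheta)$ at $0$ and $G_1^{-1}+O(z^{-\vartheta})$ at $\infty$. A further conjugation by $z^{\xi'-\xi}$ keeps $G_2$ bounded at $0$ and makes $G_1^{-1}$ tend to $1$ at $\infty$. If $\xi'$ is close enough to $\xi$, the error terms still tend to zero. So (ii) holds too.

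### 3.2 Singular vectors

Let $\gamma$ be an integral positive real root that is not a sum of two or more integral positive roots. Choose $e\in\hat{\mathfrak g}_\gamma$ and $f\in\hat{\mathfrak g}_{-\gamma}$ with $(e,f)=1$, and put $h=[e,f]$. Let $M$ be a module over a subalgebra containing $\mathfrak l$ and $e$. Suppose $w\in M$ satisfies
$$
ew=0,\qquad hw=\mu w,\qquad\mu=(\lambda+\rho,\gamma)-1 .\tag{3.5}
$$

*If $\boldsymbol t$ solves (2.4), then the diagonal action of $e$ annihilates the vector*
$$
\Psi=[\,Gw\otimes g(1)v\,]\in M\otimes V .\tag{3.6}
$$

To prove this, set $X=z^{-\xi(\gamma)}e$, so that $\tilde X=e$. Decompose
$$
Y=g^{-1}Xg=Y_-+Y_0+Y_+
$$
into its negative, Cartan and positive parts. Let $c=\sum_{\beta_S=\gamma}c_S\varepsilon_S$ be the coefficient of $f$ in $\log G$. By the assumption on $\gamma$,
$$
\lim_{z\to0}\tilde Y=G^{-1}eG=e+c\,h+\lim_{z\to0}\tilde Y_-\,,\qquad\lim_{z\to\infty}\tilde Y=e .\tag{3.7}
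$$
Near $t_a$ the function $Z=g_a^{-1}Xg_a$ is regular, and
$$
Y=Z-\frac{\varepsilon_a[f_a,Z]}{z-t_a}.\tag{3.8}
$$

We first find $Y_0$. By (3.8) it has a simple pole at $t_a$ with residue $r_a\beta_a$, where $r_a=\varepsilon_a(Z(t_a),f_a)$.

Put $D_a=\varepsilon_a\partial/\partial\varepsilon_a$ and consider the $A$-valued function $(X,(D_ag)g^{-1})$. By (3.1), its only pole in $\mathbb C^*$ is a simple pole at $t_a$ with residue $r_a$. It vanishes at $\infty$. At $0$ it tends to $(e,(D_aG)G^{-1})=D_ac$. Hence it equals $r_a/(z-t_a)$, and $r_a=-t_aD_ac$.

By (3.7), $Y_0$ is regular at $0$ and vanishes at $\infty$. Therefore
$$
Y_0(z)=\sum_b(D_bc)\,\frac{t_b\,\beta_b}{t_b-z}.\tag{3.9}
$$

Next we show that $Y_-$ is generated by a derivation of $A$. Define $D$ by $D\varepsilon_a=-\varepsilon_a(\beta_a,Z_0(t_a))$. Since $\varepsilon_aZ_0=\varepsilon_aY_0$, formula (3.9) gives
$$
D=-\sum_{\beta_S=\gamma}c_S\,\varepsilon_S\sum_{a\notin S}\sum_{b\in S}\frac{t_b(\beta_a,\beta_b)}{t_b-t_a}\,D_a .\tag{3.10}
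$$
Near $t_a$, equations (3.1) and (3.8) yield
$$
gY_-g^{-1}=g_a\Big(Z_--\frac{\varepsilon_a(\beta_a,Z_0)f_a}{z-t_a}\Big)g_a^{-1},\qquad
(Dg)g^{-1}=(Dg_a)g_a^{-1}+\frac{(D\varepsilon_a)\,g_af_ag_a^{-1}}{z-t_a}.
$$
These two functions have the same principal parts. After conjugation by $z^\xi$, both are bounded at $0$ and vanish at $\infty$. So $(*)$ gives
$$
Dg=gY_- .\tag{3.11}
$$

Now put $\varphi=Gw\otimes g(1)v$. From (3.5), (3.7), (3.11) and $Y_+(1)v=0$ we obtain
$$
(e\otimes1+1\otimes e)\,\varphi=\big(D+\mu c+(\Lambda_0,Y_0(1))\big)\varphi .
$$
By (3.9) and (3.10), the coefficient of $\varepsilon_I$ on the right is $\sum_{\beta_S=\gamma}c_S\,\kappa_S\,\varphi_{I\setminus S}$, where
$$
\kappa_S=\mu+\sum_{b\in S}t_b\Big(\frac{(\Lambda_0,\beta_b)}{t_b-1}-\sum_{a\notin S}\frac{(\beta_a,\beta_b)}{t_b-t_a}\Big).
$$
The Bethe equations for $b\in S$ turn this into
$$
\kappa_S=\mu-(\lambda,\gamma)+\sum_{\{a,b\}\subset S}(\beta_a,\beta_b).
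$$
The last sum, taken over unordered pairs, equals $\frac12(\gamma,\gamma)-|S|=1-(\rho,\gamma)$. Hence $\kappa_S=0$, which proves the claim.

### 3.3 Non-vanishing

*Let $\boldsymbol t$ solve (2.4), and let $\xi=(y,\cdot)$ with $y$ inside an alcove. Then $u^\xi\ne0$.*

We begin with $\xi=0$, where $\mathfrak l=\mathfrak n$. Take for $M$ the Verma module of $\hat{\mathfrak g}$ with highest weight $\lambda$. By sec. 3.2, the vector (3.6) is killed by all the Chevalley raising operators.

Its component along $M\otimes v$ is $[G]w\otimes v$. The image of $[G]$ in $U(\mathfrak n/[\mathfrak n,\mathfrak n])$ is $\prod_a(-f_a/t_a)$, which is non-zero. So $\Psi\ne0$.

By the Kac–Kazhdan criterion [19], $M$ is reducible only if $2(\lambda+\rho,\beta)=j(\beta,\beta)$ for some positive root $\beta$ and some integer $j\ge1$. This is excluded by (2.3) and $K\ne0$. The components of $\Psi$ of maximal weight in $M$ are singular in $M$, so they are proportional to $w$. The coefficient of $w$ in $\Psi$ is $u^0$, and thus $u^0\neq0$.

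The functional $0$ gives the same vector as any functional whose values on $\alpha_0,\dots,\alpha_r$ are small and negative. The functional $(y,\cdot)$ gives the same vector as all nearby functionals with $\xi(\delta)<0$. Join generic points of these two open sets by a segment. It lies in the slab $-1/N<\xi(\delta)<0$. Therefore $u^\xi$ changes along it only at finitely many points, and at each of them the only integral positive root is a single real root $\gamma$.

At such a point $G=\exp(cf)$. Let $M$ be the $\mathfrak{sl}_2$ Verma module with highest weight $\mu$ from (3.5), and write $\Psi=\sum_kf^kw\otimes u_k$. By (3.4), the vectors on the two sides of the point are
$$
u_0\qquad\text{and}\qquad\sum_k(-f)^ku_k .
$$
The second one vanishes exactly when $\Psi$ lies in the image of the diagonal action of $f$.

By (2.3), $\mu\notin\mathbb Z$. Since $V$ is integrable, $M\otimes V$ is then a direct sum of irreducible Verma modules, and no non-zero singular vector lies in the image of $f$. Also $u_0=0$ forces $\Psi=0$, because $M$ is irreducible. So each of the two vectors vanishes if and only if $\Psi$ does. The claim follows.

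## 4 The Liouville reflection $S$-matrix from the $\widehat{\mathfrak{sl}}(2)$ coset

Let $\mathfrak s=\widehat{\mathfrak{sl}}(2)$, with the standard modes $E_n,F_n,H_n$ and central element $C$. Its negative nilpotent subalgebra is $\mathfrak e\oplus\mathfrak t\oplus\mathfrak f$, where
$$
\mathfrak e=\langle E_n\rangle_{n<0},\qquad\mathfrak t=\langle H_n\rangle_{n<0},\qquad\mathfrak f=\langle F_n\rangle_{n\le0}.
$$
Let $M$ be the Verma module of level $K-2$ whose highest weight vector satisfies $H_0w=(p-1)w$, with $p\notin\mathbb Z+K\mathbb Z$. Let $U$ be the basic module of $\mathfrak s$. The Sugawara operators on $U$ are $L_n^U=\frac14\sum_m{:}H_mH_{n-m}{:}$ [18].

Using $M=U(\mathfrak e)\,U(\mathfrak t\oplus\mathfrak f)\,w$, define $\Pi^+:M\otimes U\to U$ by
$$
\Pi^+(xx'w\otimes u)=\epsilon(x')\,S(x)\,u,\qquad x\in U(\mathfrak e),\quad x'\in U(\mathfrak t\oplus\mathfrak f).\tag{4.1}
$$
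Here $\epsilon$ is the counit and $S$ is the antipode. Define $\Pi^-$ in the same way with $\mathfrak e$ and $\mathfrak f$ exchanged.

For $n>0$ the operator $\mathcal L_n=L_n^M+L_n^U$ preserves the space of singular vectors of $M\otimes U$. *On singular vectors,*
$$
\Pi^\pm\mathcal L_n=\Big(L_n^U+\frac1{4K}\sum_{0<m<n}H_mH_{n-m}-\frac{p\pm n}{2K}\,H_n\Big)\Pi^\pm\qquad(n>0).\tag{4.2}
$$

To derive this, we use the Wakimoto module [20]
$$
W=\mathbb C[\mathsf b_{m<0},\mathsf b^*_{m\le0},\mathsf j_{m<0}],\qquad[\mathsf b_m,\mathsf b^*_n]=\delta_{m+n,0},\quad[\mathsf j_m,\mathsf j_n]=2Km\,\delta_{m+n,0},\quad\mathsf j_0=p-1 .
$$
On it $E_m=\mathsf b_m$, and for $n>0$
$$
H_n=\mathsf j_n-2\sum_m\mathsf b^*_m\mathsf b_{n-m},\qquad
L_n=-\sum_mm\,\mathsf b^*_m\mathsf b_{n-m}+L_n^{\mathsf j},\qquad
L_n^{\mathsf j}=\frac1{4K}\sum_m\mathsf j_m\mathsf j_{n-m}+\frac{n+1}{2K}\,\mathsf j_n .
$$
There is a homomorphism $M\to W$ sending $w$ to $1$. We claim that $\Pi^+$ is its composition with
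$$
\Pi=\langle0|\exp\Big(\sum_{m>0}\mathsf b^*_mE^U_{-m}\Big):\ W\otimes U\to U,
$$
where $\langle 0|$ takes the constant term.

Indeed, $\Pi$ sets the variables $\mathsf b^*$ and $\mathsf j$ to zero and substitutes $-E^U_{-m}$ for $\mathsf b_{-m}$. If $x'$ is a non-constant monomial in $\mathfrak t\oplus\mathfrak f$, then $x'w$ has $H_0$-weight at most $p-1$ and contains no vacuum component. Non-constant monomials in the $\mathsf b_m$ alone have larger weight. So the image of $x'w$ lies in the ideal generated by $\mathsf b^*$ and $\mathsf j$, in agreement with (4.1).

The map $\Pi$ satisfies
$$
\Pi\,\mathsf b^*_m=0\ \ (m\le0),\qquad\Pi\,\mathsf j_m=\Pi\,(\mathsf b_m+E^U_m)=0\ \ (m<0),
$$
and also
$$
H_n^U\Pi=\Pi\Big(H_n^U+2\sum_{m>0}\mathsf b^*_mE^U_{n-m}\Big),\qquad
L_n^U\Pi=\Pi\Big(L_n^U+\sum_{m>0}m\,\mathsf b^*_mE^U_{n-m}\Big).
$$
Suppose $\Phi\in W\otimes U$ is killed by $\mathsf b_j+E^U_j$ for all $j\ge0$. Then for $n>0$ and every $m$,
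$$
\Pi\,\mathsf b^*_m(\mathsf b_{n-m}+E^U_{n-m})\,\Phi=0 .
$$
For $m\le n$ this is the assumption on $\Phi$. For $m>n$ the bracket commutes with $\mathsf b^*_m$ and is killed by $\Pi$. Consequently
$$
\Pi\,(H_n^W+H_n^U)\Phi=\Pi\,\mathsf j_n\Phi+H_n^U\Pi\Phi,\qquad
\Pi\,\mathcal L_n\Phi=\Pi\,L_n^{\mathsf j}\Phi+L_n^U\Pi\Phi .\tag{4.3}
$$

Let $\Psi$ be singular. For $m>0$, both $\Psi$ and $\mathsf j_m\Psi$ are killed by the diagonal $E_j$ $(j\ge0)$ and $H_n$ $(n>0)$. The first relation in (4.3) then gives, for $m,m'>0$,
$$
\Pi\,\mathsf j_m\Psi=-H_m\Pi\Psi,\qquad\Pi\,\mathsf j_m\mathsf j_{m'}\Psi=H_mH_{m'}\Pi\Psi .
$$
Substituting these into the second relation proves (4.2) for $\Pi^+$.

The only property of $L_n^U$ used here was $[L_n^U,J_m]=-mJ_{m+n}$ for $J=E,F,H$. We may therefore twist both modules by the diagram automorphism
$$
E_n\mapsto F_{n+1},\qquad F_n\mapsto E_{n-1},\qquad H_n\mapsto-H_n+C\,\delta_{n,0}.
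$$
It exchanges $\Pi^+$ and $\Pi^-$ and replaces $p$ by $K-p$. It also replaces $L_n$ by $L_n-\frac12H_n$ in each factor, which leaves $\mathcal L_n$ unchanged on singular vectors. Making these substitutions in the formula for $\Pi^+$ gives (4.2) for $\Pi^-$.

The subspace $H_0=0$ of $U$ is the Fock space of the modes $H_n$. Identify it with the one-boson space of sec. 1, with $2P=\mathrm iQp$, by
$$
H_n=2\tau\,a_n,\qquad H_{-n}=2\tau^{-1}a_{-n}\qquad(n>0),\qquad\tau=-\mathrm iQK .\tag{4.4}
$$
Since $\tau^2=K/(K+1)$, the bracket in (4.2) becomes precisely the operator $L_n^\pm$ of (1.1). We conclude that *every singular vector $\Psi\in M\otimes U$ of $H_0$-weight $p-1$ satisfies*
$$
\Pi^+\Psi=\mathbb S\,\Pi^-\Psi .\tag{4.5}
$$
This follows by induction on the level. At level zero, $\Psi$ is a multiple of the product of the highest weight vectors, and (4.5) is clear. At a positive level, (1.2), (4.2) and the induction hypothesis give
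$$
L_n^+(\Pi^+-\mathbb S\,\Pi^-)\Psi=(\Pi^+-\mathbb S\,\Pi^-)\mathcal L_n\Psi=0\qquad(n>0).
$$
The Fock space is an irreducible Virasoro module, so it has no singular vectors at positive level. This proves (4.5).

## 5 Spectrum of the reflection operators in the ADE integrable structures

By the Frenkel–Kac construction [18], the subspace of $V$ of zero $\mathfrak h$-weight is the Fock space of the Cartan modes $y_n$, $y\in\mathfrak h$. As in (4.4), identify it with $\mathcal F_P$ by
$$
y_n=2\tau\,a_n(y),\qquad y_{-n}=2\tau^{-1}a_{-n}(y)\qquad(n>0).\tag{5.1}
$$
For $y\in\mathfrak h_{\mathbb R}$, write $u^y$ for the vector (3.2) with $\xi=(y,\cdot)$. It lies at level $N$ of $\mathcal F_P$ and is constant on each alcove. We define $|\boldsymbol t\rangle$ to be its value on the fundamental alcove. By sec. 3.3 it is non-zero.

Let $\alpha$ be a positive root of $\mathfrak g$, and let $y$ be a point of a wall $(y,\alpha)=m$ that lies on no other wall. The integral positive roots are then the positive roots of the form $\pm\alpha+n\delta$ and $n\delta$. Let $\mathfrak s$ be the $\widehat{\mathfrak{sl}}(2)$ subalgebra with simple roots $\alpha$ and $\delta-\alpha$. Then
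$$
\mathfrak l=\mathfrak e\oplus\mathfrak t\oplus\mathfrak f\oplus\mathfrak t^\perp,
$$
where $\mathfrak t^\perp$ is spanned by the negative Cartan modes orthogonal to $\alpha$. These modes commute with $\mathfrak s$.

Take the module $M$ of sec. 4 with $p=p_\alpha$, and let $\mathfrak t^\perp$ act on it by zero. The eigenvalues of $H_0$ and $C-H_0$ on $w$ are $p_\alpha-1$ and $K-p_\alpha-1$. So (3.5) holds for both $\gamma=\alpha$ and $\gamma=\delta-\alpha$. Neither root is a sum of two or more integral positive roots. By sec. 3.2, the vector $\Psi$ of (3.6) is singular for $\mathfrak s$.

The vector $\Psi$ has $H_0$-weight $p_\alpha-1$. Its components in $V$ have $\mathfrak h$-weights in $\mathbb Z\alpha$. By [18], these weight spaces form the tensor product of the basic module of $\mathfrak s$ with the Fock space of the orthogonal modes. Hence (4.5) applies to $\Psi$, with $\mathbb S=\mathbb S_\alpha$.

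Now move $y$ slightly to a point $y'$ with $(y',\alpha)<m$. In (3.4) we have $\mathfrak l_1=\mathfrak e$, and comparison with (4.1) gives $u^{y'}=\Pi^+\Psi$. For a nearby point $y''$ with $(y'',\alpha)>m$ we have $\mathfrak l_1=\mathfrak f$ and $u^{y''}=\Pi^-\Psi$. Therefore
$$
u^{y'}=\mathbb S_\alpha\,u^{y''}.\tag{5.2}
$$
Since $\mathbb S_{-\alpha}=\mathbb S_\alpha^{-1}$, this holds for a root of either sign, provided the root points from $y'$ to $y''$.

Finally take $y$ in the fundamental alcove and apply (5.2) at each wall crossed by the path in (2.1). Together with (3.3), this gives
$$
u^y=\mathbb R_\omega\,u^{y+\omega}=\prod_at_a^{-(\omega,\beta_a)}\;\mathbb R_\omega\,u^y ,
$$
which is (2.5). The theorem is proved.

## 6 Reflection operators and connection coefficients

Let $\mathfrak g=\mathfrak{sl}_{r+1}$, and let $\mathsf e_1,\dots,\mathsf e_{r+1}$ be the weights of the vector representation. Following [21], attach to a solution of (2.4) the differential operator
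$$
\mathcal D=(\partial_z-\chi_{r+1})\cdots(\partial_z-\chi_1),\qquad
\chi_j=\partial_z\log\phi_j,\qquad\phi_j=z^{-(\lambda,\mathsf e_j)}\prod_a(z-t_a)^{(\mathsf e_j,\beta_a)} .\tag{6.1}
$$

*The only singular points of $\mathcal D$ are $0$, $\infty$ and the $N$ roots of colour $0$, and the latter are apparent. The kernel of $\mathcal D$ has a basis*
$$
\psi_j=z^{\nu_j}\varrho_j(z),\qquad\nu_j=j-1-(\lambda,\mathsf e_j),
$$
*where each $\varrho_j$ is rational, finite and non-zero at $0$ and $\infty$. The connection coefficients are the eigenvalues of the reflection operators:*
$$
\mathbb R_{\mathsf e_j}|\boldsymbol t\rangle=\frac{\varrho_j(0)}{\varrho_j(\infty)}\,|\boldsymbol t\rangle .\tag{6.2}
$$

Consider first a root $t_a$ of colour $i\ge1$. Only two factors of $\mathcal D$ are singular there:
$$
\chi_i=\frac1{z-t_a}+B+\cdots,\qquad\chi_{i+1}=-\frac1{z-t_a}+B'+\cdots .
$$
The only singular term in $(\partial_z-\chi_{i+1})(\partial_z-\chi_i)$ is $(B'-B)/(z-t_a)$. The condition $B'=B$ is the Bethe equation for $t_a$, so $\mathcal D$ is regular there.

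At a root of colour $0$, the function $\phi_1$ has a simple pole and all the ratios $\phi_{j+1}/\phi_j$ are regular. The solutions of $\mathcal D\psi=0$ are the iterated integrals $\phi_1\int(\phi_2/\phi_1)\int(\phi_3/\phi_2)\cdots$. They are meromorphic there, so the singularity is apparent.

Since $\sum_a(\mathsf e_j,\beta_a)=0$, the powers of $z$ at both $0$ and $\infty$ are the $\nu_j$. By (2.3) they are distinct modulo integers. Diagonalizing the monodromy around $0$ then gives the stated basis.

Apply $(\partial_z-\chi_{j-1})\cdots(\partial_z-\chi_1)$ to $\psi_j$. This multiplies the leading coefficients at $0$ and at $\infty$ by the same non-zero number $\prod_{i<j}(\nu_j-\nu_i)$. The result is annihilated by the remaining factors of $\mathcal D$ and has the same exponent as $\phi_j$, so it is a multiple of $\phi_j$. Hence
$$
\frac{\varrho_j(0)}{\varrho_j(\infty)}=\prod_a(-t_a)^{(\mathsf e_j,\beta_a)}=\prod_at_a^{(\mathsf e_j,\beta_a)},
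$$
and (6.2) follows from (2.5).

For $r=2$, formula (6.2) expresses eigenvalues of the Boussinesq reflection operators through the connection coefficients of a third order ODE. A relation of this kind was anticipated in the Conclusion of [1].

For $r=1$, the potential in $\mathcal D$ behaves near $x_a$ as $2(z-x_a)^{-2}-C_a(z-x_a)^{-1}$. The second line of (1.3) gives
$$
C_a=\frac{2-K}{x_a}-\frac1{x_a-1}.
$$
So $\mathcal D\psi=0$ is the generalized hypergeometric equation of [1, sec. 2] with $a_1=K$, $a_2=3$ and $(p_1,p_2,p_3)=(\frac p2,\frac12,\frac p2)$.

For a general simply laced algebra, the role of (6.1) is played by the Miura connection
$$
\partial_z+\frac{\bar\lambda}{z}-\sum_a\frac{\bar\beta_a}{z-t_a}+\sum_{i=1}^re_i ,
$$
where the bar denotes projection to $\mathfrak h$ and the $e_i$ are the Chevalley raising operators of $\mathfrak g$. In the representation with highest weight $\omega$ it has the flat section $z^{-(\lambda,\omega)}\prod_a(z-t_a)^{(\omega,\beta_a)}v_\omega$. The ratio of the leading coefficients of this section at $0$ and $\infty$ is again the eigenvalue (2.5).

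## 7 Conclusion

We have proved a single eigenvalue formula, (2.5), for the reflection operators of all ADE integrable structures, valid at every level. For the exceptional algebras we know of no earlier formula. In type $A$, the equality of the eigenvalues with connection coefficients is derived here from the definition of the operators. The main tool is the wall-crossing relation (5.2), which rests on the coset description (4.5) of the Liouville reflection $S$-matrix.

Three questions are not settled here.

- We have not counted the solutions of (2.4), apart from the case in the appendix. One expects that for generic parameters their number, up to permutations within each colour, equals the dimension of the level subspace. Formula (2.5) would then give the whole spectrum.
- Formula (1.4) is written in the Gaudin variables of [9]. We have not constructed the map to the variables of [3] that enter the determinant of [1].
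- The argument uses the Frenkel–Kac realization of the basic module. It does not cover the Bullough–Dodd, non-simply laced or general Fateev structures.

## Appendix. Explicit formulae at the first level

For $\mathfrak{sl}_{r+1}$ and $N=1$ there is one root $t_j$ of each colour $j=0,\dots,r$. Put $t_{r+1}=t_0$ and
$$
w_j=\frac{t_{j-1}}{t_{j-1}-t_j},\qquad\pi_j=(\lambda+\rho,\mathsf e_j)\qquad(j=1,\dots,r+1).
$$
The equations (2.4) become
$$
w_j-w_{j+1}=\pi_j-\pi_{j+1}\quad(1\le j\le r),\qquad t_0=\frac K{K+1}.
$$
Thus $w_j=\pi_j-\zeta+\frac12$ for some $\zeta$. The eigenvalue of $\mathbb R_{\mathsf e_j}$ is
$$
\frac{t_j}{t_{j-1}}=\frac{\pi_j-\zeta-\frac12}{\pi_j-\zeta+\frac12},
$$
and the condition $t_{r+1}=t_0$ reads
$$
\prod_{j=1}^{r+1}\big(\pi_j-\zeta-\tfrac12\big)=\prod_{j=1}^{r+1}\big(\pi_j-\zeta+\tfrac12\big).\tag{A.1}
$$
This equation has degree $r$ in $\zeta$. Its roots are simple for generic $\pi_j$, as one sees by taking the $\pi_j$ real and far apart. By (2.3), none of the factors in (A.1) vanishes at a root.

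A coincidence $t_i=t_j$ would make $\zeta$ a root of the equations (A.1) for two complementary sets of indices. This fails after a generic common shift of the $\pi_j$ in one of the sets. Also $t_j\ne1$ for generic $K$.

So for generic parameters there are $r$ solutions, and they give distinct eigenvalues of $\mathbb R_{\mathsf e_1}$. The first level has dimension $r$, so this is its whole spectrum. The result has the same form as the one-root Yangian Bethe ansatz of [6].

For $r=1$ we get $\zeta=0$ and the eigenvalue
$$
\frac{p-1}{p+1}=\frac{2P-\mathrm iQ}{2P+\mathrm iQ}.
$$
This agrees with (1.2), since $L^\pm_{-1}|P\rangle=(2P\mp\mathrm iQ)\,a_{-1}|P\rangle$.
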